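\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{recoll}[thm]{Recollection}

\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
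\newcommand{\Catperf}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bij}{Bij}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Chromatic noshift from a lifting property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramzi proved that every locally rigid $2$-ring has a rigid extension $D$ whose
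Dimension morphism
\[K(D^\dbl)\to\End(\one_D)^{BS^1}\]
is an equivalence, so that redshift fails for rigid categories. We give a short
proof, which determines the whole localizing motive of $D$. One small object
argument produces a $D$ whose character map lifts against fully faithful
functors, and a map of motives with this lifting property is an equivalence.
We assume neither the description of motives as a Dwyer--Kan localization nor
the generalized cobordism hypothesis.
\end{abstract}

\section*{Introduction}
Ausoni and Rognes \cite{AR} predicted that algebraic $K$-theory increases
chromatic height by one. For commutative ring spectra this is now a theorem: the
upper bound is proved in \cite{CMNN,LMMT} and the lower bound in
\cite{Yuan,BSY}. One could hope for the same lower bound for all symmetric
monoidal stable categories whose objects are dualizable. Ramzi \cite{Noshift}
showed that it fails, by means of the following calculation, whose terms are
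recalled in Section~\ref{sec:prelim}.

\begin{thm*}[Ramzi; Theorem~\ref{thm:main}]
Every locally rigid $2$-ring $C$ has a rigid extension $D$ for which both maps
\[K(D^\dbl)\to K_C(D)\to\End(\one_D)^{BS^1}\]
are equivalences.
\end{thm*}

If $C$ is $T(n)$-local, it follows that $L_{T(n+1)}K(D^\dbl)=0$
(Corollary~\ref{cor:noshift}). The purpose of this paper is to give a simpler
proof of the theorem. We obtain it from a more precise statement.

\begin{thm*}[Theorem~\ref{thm:main}]
The extension $D$ can be chosen so that its $C$-linear motive represents the
functor $Y\mapsto\Map_C(\HH(Y/C)_{hS^1},\one_C)$ on $\Mot_C$.
\end{thm*}

\subsection*{Proof strategy}
Let $X_C$ be the motive representing this functor. A functor $E\to D$ from a
$C$-module to a rigid extension has a character, which is a map
$M_C(E)\to X_C$. The proof consists of two statements.
\begin{enumerate}
\item Given a set of fully faithful functors $E\to E'$, one can choose $D$ so
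that each extension of a character from $E$ to $E'$ comes from an extension of
the functor.
\item For a suitable set of fully faithful functors, any map $M_C(N)\to X$ with
this lifting property is an equivalence.
\end{enumerate}
For the first we compute mapping objects in free rigid algebras. Sifted colimits
and base change reduce this to one example, the monoid $\NN$, which is handled by
the classical cobordism hypothesis. The second is the principle that trivial
fibrations are weak equivalences, and it involves no monoidal structure on $N$.
Lifting properties pass through adjunctions, so we can apply it over $C$ to get
$K_C(D)$ and over $\Sp$ to get $K(D^\dbl)$.

Apart from general higher category theory, the inputs are the classical $1$D
cobordism hypothesis, the corepresentability of $K$-theory, and the standard
properties of Hochschild homology.

\subsection*{Relation to other work}
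The theorem and its corollaries are from \cite{Noshift}. So is the idea of
building rigid extensions by base change from free rigid algebras, followed by a
small object argument. The proof there treats one homotopy class at a time,
through two surjectivity and two injectivity lemmas. It depends on the main
theorem of \cite{RSW} with added cardinality bounds, on the main theorem of
\cite{Free}, on a uniqueness theorem for trace maps, and on a notion of atomic
homotopy class. None of these is used here.

Two intermediate results are known, and we contribute only short proofs.
Theorem~\ref{thm:free} is a case of results of Barkan--Steinebrunner \cite{BS}
and of Ramzi \cite{Free}, who uses oplax colimits in $(\infty,2)$-categories. Our
reduction to free algebras follows a pattern familiar in characteristic $0$ from
\cite{Procesi,BR}, and the free rigid category on an endomorphism already appears
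in \cite{TV,HSS}. Proposition~\ref{prop:dense} is a weak form of the main theorem
of \cite{RSW}. From that paper we take the idea of proving stability by
categorifying desuspension, as well as the comma category in
Lemma~\ref{lm:resolution}. In place of the Grayson construction used there we use
a directed category, a device borrowed from Efimov \cite{EfiRig}. Cosimplicial
resolutions go back to Dwyer and Kan \cite{DK}.

\subsection*{Sectionwise outline}
Section~\ref{sec:prelim} contains definitions and standard facts.
Section~\ref{sec:free} describes free rigid algebras, and
Section~\ref{sec:recog}, which is independent of it, proves the second statement
above. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:NS}
deduces the calculation for Nullstellensatzian rigid categories.

\subsection*{Conventions}
``Category'' means $\infty$-category, as in \cite{HTT,HA}, and $K$ is
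nonconnective $K$-theory.
\begin{enumerate}
\item $\An$ is the category of anima, and $\Psh$ denotes presheaves of anima.
\item $\Map$ denotes mapping anima, $\map$ and $\End$ denote spectra, and $\hom$
denotes mapping objects in the base over which we are working.
\item The superscripts $\omega$ and $\dbl$ indicate compact and dualizable
objects, and $\Sym$ is the free commutative algebra functor.
\item Modules and commutative algebras over $\V\in\CAlg(\PrL)$ are taken in
$\PrL$. A map of $\V$-modules is an \emph{internal left adjoint} if its right
adjoint is $\V$-linear and preserves colimits. Such adjunctions are preserved by
base change.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}
\subsection{Categorical algebra}
\begin{defn}
A \emph{locally rigid $2$-ring} is a compactly generated stable
$C\in\CAlg(\PrL)$ whose compact objects are dualizable. A \emph{rigid
$C$-algebra} is a commutative $C$-algebra $D$ such that $D$ is locally rigid and
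$C\to D$ preserves compact objects. It is a \emph{rigid extension} if $C\to D$ is
fully faithful.
\end{defn}

From now on $C$ is a locally rigid $2$-ring. Let $\Mod_{C,\omega}$ be the
category of compactly generated $C$-modules and compact-preserving $C$-linear
functors. It is presentably symmetric monoidal, with colimits and tensor products
computed in $\Mod_C(\PrL)$. Its morphisms are internal left adjoints, because $C$
is generated by dualizable objects. We call the fully faithful ones
\emph{embeddings}. We identify $\Mod_{\Sp,\omega}$ with $\Catperf$, and write
$I\otimes E=\Ind(I)\otimes E$ for $I\in\Catperf$ and $E\in\Mod_{C,\omega}$.

\begin{lm}\label{lm:basic}
\begin{enumerate}
\item An object $x$ of a rigid $C$-algebra $D$ is dualizable if and only if
$c\otimes x$ is compact for all $c\in C^\omega$. Hence
$\Map(I\otimes C,D)\simeq\Map(I,D^\dbl)$ for $I\in\Catperf$.
\item Maps of commutative $C$-algebras between rigid $C$-algebras preserve compact
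objects, and rigid $C$-algebras are closed under colimits in
$\CAlg(\Mod_{C,\omega})$.
\item Fully faithful maps of rigid $C$-algebras are stable under pushouts and
transfinite compositions.
\end{enumerate}
\end{lm}
\begin{proof}
As $\one_C$ is a filtered colimit of compact objects, each $y\in D^\omega$ is a
retract of $c\otimes y$ for some $c\in C^\omega$.

(1) Tensoring with a dualizable object preserves compactness, which gives one
direction. Conversely, if every $c\otimes x$ is compact, then so is the retract
$y\otimes x$ of $y\otimes(c\otimes x)$. So the internal hom $[x,-]$ of $D$
preserves colimits. The map $[x,\one]\otimes z\to[x,z]$ is then an equivalence
for all $z$, since it is one for dualizable $z$.

(2) The image of $c\otimes y$ is compact by (1), hence so is that of $y$. A
colimit of rigid algebras is generated by tensor products of images of compact
objects, and these are compact and dualizable.

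(3) Such a map $D\to D'$ is an internal left adjoint of $D$-modules with
invertible unit, and remains so after base change. Filtered colimits are computed
on compact objects, in $\Catperf$.
\end{proof}

\subsection{Motives}
A \emph{localizing invariant} on $\Mod_{C,\omega}$ will mean a functor to a
presentable stable category which preserves $0$ and filtered colimits, and which
sends $E\to E'\to E'/E$ to a cofiber sequence for each embedding $E\to E'$. Let
$M_C\colon\Mod_{C,\omega}\to\Mot_C$ be the universal one, through which every
other factors by a unique colimit-preserving functor.\footnote{One may
equivalently use all dualizable modules, cf.\ \cite{EfiK} and
\cite[Appendix B]{RSW}.} Put $K_C(E)=\map(M_C(C),M_C(E))$. By
\cite[Theorem 9.8]{BGT}, $K_\Sp$ is $K$-theory.

For each $E\in\Mod_{C,\omega}$, the functor $M_C(-\otimes E)$ is a localizing
invariant on $\Catperf$. For $E=C$ it induces the base change functor
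$\beta\colon\Mot_\Sp\to\Mot_C$.

\begin{recoll}\label{rec:loc}
Let $H$ be a localizing invariant on $\Catperf$.
\begin{enumerate}
\item (Additivity.) The assignment $f\mapsto H(f)$ induces a homomorphism from
$K_0(\Fun^{\mathrm{ex}}(I,J))$ to $\pi_0\Map(H(I),H(J))$.
\item $H$ preserves pushouts along embeddings, since the pushout of an embedding
is an embedding with the same cofiber. Indeed, on Ind-categories and right
adjoints the square is a pullback, and functors with a fully faithful left
adjoint are stable under pullback.
\end{enumerate}
\end{recoll}

\subsection{Dimension morphisms and the 1D cobordism hypothesis}
Let $\Cob$ be the oriented $1$-dimensional cobordism category. The cobordism
hypothesis \cite{TFT,Harpaz} says that $\Cob$ is the free symmetric monoidal
category on a dualizable object $x$, the positive point. Writing $\Bij(n,m)$ for
the set of bijections $\{1,\dots,n\}\to\{1,\dots,m\}$, we have
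\begin{equation}\label{eq:cob}
\Map_\Cob(x^{\otimes n},x^{\otimes m})\simeq\Sym(BS^1)\times\Bij(n,m).
\end{equation}

\begin{recoll}\label{rec:HH}
For $\V\in\CAlg(\PrL)$, the dimension of dualizable $\V$-modules defines a
functor $\HH(-/\V)$ to $\V^{BS^1}$. It is functorial in internal left adjoints
and natural in $\V$ \cite[Theorem 2.14]{HSS}. For $A\in\Alg(\V)$ put
$\HH(A/\V)=\HH(\RMod_A(\V)/\V)$. We use the following standard properties; see
\cite[\S\S2, 3, 4.5]{HSS} and \cite[\S\S2, 4.4]{CCRY}.
\begin{enumerate}
\item The underlying object of $\HH(A/\V)$ is the cyclic bar construction,
naturally in $A$.
\item Let $z$ be a left $A$-module which is dualizable in $\V$. The map
$\HH(A/\V)\to\one$ induced by $-\otimes_Az$ sends the class of
$a\colon\one\to A$ to the trace of $a$ on $z$. For $A=\one$, this equivariant map
is the map $BS^1\to\Map(\one,\one)$ obtained by evaluating on circles the functor
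$\Cob\to\V$ which classifies $z$.
\item The objects of $\Mod_{C,\omega}$ are dualizable $C$-modules, and $\HH(-/C)$
is a localizing invariant. It thus extends to $\Mot_C$.
\end{enumerate}
\end{recoll}

\begin{cons}\label{cons:char}
Let $E$ be a dualizable $\V$-module and $D$ a commutative $\V$-algebra. Let
$f\colon E\to D$ be a $\V$-linear functor whose extension $D\otimes_\V E\to D$ is
an internal left adjoint over $D$. Applying $\HH(-/D)$ gives an equivariant map
$\HH(E/\V)\otimes\one_D\to\one_D$. Its mate is the \emph{character}
\[\chi_f\colon\HH(E/\V)_{hS^1}\to\hom_D(\one,\one),\]
which is natural in all the data. The hypothesis on $f$ holds for
$-\otimes_Az\colon\RMod_A(\V)\to D$ with $z$ dualizable, and for any map in
$\Mod_{C,\omega}$ whose target is a rigid $C$-algebra.
\end{cons}

\begin{cons}\label{cons:dim}
For a rigid $C$-algebra $D$, the \emph{Dimension morphism} $\Dim$ is the composite
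\[K(D^\dbl)\to K_C(D)\to\End(\one_D)^{BS^1}.\]
The first map applies $\beta$ and composes with the counit
$\epsilon\colon D^\dbl\otimes C\to D$ from Lemma~\ref{lm:basic}(1). The second
applies $\HH(-/C)_{hS^1}$ and composes with $\chi_{\id_D}$. These are the maps of
\cite{Noshift}, where $\chi_{\id_D}$ is called the trace map. By naturality in
the base, $\Dim$ does not depend on $C$.

Let $X_C\in\Mot_C$ represent $Y\mapsto\Map_C(\HH(Y/C)_{hS^1},\one_C)$. If $D$ is
a rigid extension, then $\hom_D(\one,\one)\simeq\one_C$, so that $\chi_{\id_D}$
amounts to a map
\[p_D\colon M_C(D)\to X_C.\]
The second map above is then $\map(M_C(C),p_D)$.
\end{cons}

\section{Free rigid algebras}\label{sec:free}
Put $\OO_E=\Sym(\HH(E/\V)_{hS^1})$. For $f\colon E\to D$ as in
Construction~\ref{cons:char}, the character gives an action of $\OO_E$ on the
mapping objects of $D$. For $x\in E$, tensoring endomorphisms and permuting the
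factors therefore defines a natural $\OO_E$-linear map
\[\theta\colon\OO_E\otimes\coprod_{\Bij(n,m)}\hom_E(x,x)^{\otimes n}
\longrightarrow\hom_D(x^{\otimes n},x^{\otimes m}),\]
where we omit $f$ from the notation.

\begin{thm}[Barkan--Steinebrunner, Ramzi]\label{thm:free}
The forgetful functor from rigid $C$-algebras to $\Mod_{C,\omega}$ has a left
adjoint $\Fr$. The $C$-module $\Fr(E)$ is generated by the objects
$x^{\otimes m}\otimes(x^\vee)^{\otimes n}$ with $x\in E^\omega$. For the unit
$E\to\Fr(E)$, the map $\theta$ is an equivalence for all $x\in E^\omega$ and
$n,m\geq0$.
\end{thm}
\begin{proof}
\emph{Step 1: the universal dualizable module over an algebra.}
Let $\V\in\CAlg(\PrL)$, not necessarily stable. The commutative $\V$-algebra
$\V[\Cob]=\V\otimes\Psh(\Cob)$ is free on a dualizable object $x$. The functor
$\hom(\one,-)\colon\V[\Cob]\to\V$ is evaluation at the empty manifold, so it is
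$\V$-linear, preserves colimits, and commutes with base change in $\V$. The
functor
\[\CAlg(\V[\Cob])\to\Alg(\V),\qquad
B\mapsto\hom(\one,B\otimes x\otimes x^\vee),\]
which takes endomorphisms of the $B$-module $B\otimes x$, is accessible and
preserves limits. Let $A\mapsto R_A$ be its left adjoint, and put
$F(A)=\Mod_{R_A}(\V[\Cob])$.

Let $\phi\colon\V[\Cob]\to D$ be a map of commutative $\V$-algebras, with right
adjoint $\phi^R$. Extensions of $\phi$ to $F(A)$ correspond to maps
$R_A\to\phi^R(\one)$ \cite[Corollary 4.8.5.21]{HA}, that is, to algebra maps
$A\to\hom_D(\phi x,\phi x)$. So $F(A)$ is the universal commutative $\V$-algebra
with a dualizable object $x$ and an action of $A$ on it. The functor
$-\otimes_Ax\colon\RMod_A(\V)\to F(A)$ and the object $A$ give maps
\begin{multline*}
\theta_A\colon\Sym(\HH(A/\V)_{hS^1})\otimes\coprod_{\Bij(n,m)}A^{\otimes n}\\
\longrightarrow\hom_{F(A)}(x^{\otimes n},x^{\otimes m})
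\simeq\hom_{\V[\Cob]}(x^{\otimes n},R_A\otimes x^{\otimes m}).
\end{multline*}
We claim that these are equivalences for all $(\V,A)$.

\emph{Step 2: reduction to $(\An,\NN)$.}
The map $\theta_A$ is natural in $A$, and both sides preserve sifted colimits in
$A$. For the source this follows from Recollection~\ref{rec:HH}(1), and for the
target from $A\mapsto R_A$ being a left adjoint. We may thus assume that $A$ is
the free algebra on an object $W$. Next, $\theta_A$ commutes with base change in
$\V$. We may thus assume that
$\V=\Psh(\mathrm{Fin}^\simeq)=\prod_k\An^{B\Sigma_k}$ is the free commutative
algebra in $\PrL$ on the object $W$. Finally, the symmetric monoidal functor
$\V\to\An$ sending $W$ to the point is
$(Y_k)\mapsto\coprod_k(Y_k)_{h\Sigma_k}$, which is conservative. We may thus
assume that $\V=\An$ and that $A=\NN$ is the free monoid on one generator $t$.

\emph{Step 3: the monoid $\NN$.}
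Here $R_\NN=\Sym(x^\vee\otimes x)$ by adjunction, so the target of $\theta_\NN$ is
\[\coprod_{k\geq0}
\Map_\Cob(x^{\otimes(n+k)},x^{\otimes(m+k)})_{h\Sigma_k}.\]
Glue the $k$ extra outputs to the $k$ extra inputs and mark the junctions. This
exhibits the target as the anima of cobordisms from $x^{\otimes n}$ to
$x^{\otimes m}$ with finitely many unordered marks. Composition is gluing, the
tensor product is disjoint union, and $t$ is the interval with one mark.

In terms of \eqref{eq:cob}, a bijection decomposes uniquely into $n$ chains
through the extra points and some cycles among them. A chain through $k$ extra
points is the interval $t^k$, and has no automorphisms. A cycle of length
$k\geq1$ is the circle $\tr(t^k)$, whose automorphisms are the rotations
$C_k\subset S^1$. Hence the target is
\[\Sym(Z)\times\Bij(n,m)\times\NN^n,\qquad
Z=BS^1\sqcup\coprod_{k\geq1}BC_k,\]
where $Z$ is the anima of marked circles. It remains to see that the character
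maps $\HH(\NN/\An)_{hS^1}$ by an equivalence onto $Z$.

As $\NN$ is free, its cyclic bar construction is the coequalizer in $\An$ of left
and right multiplication by $t$. So it is $\coprod_{k\geq0}H_k$, where $H_k$ is
the component of $t^k$, the anima $H_0$ is a point, and the projection
$H_k\to B\NN\simeq S^1$ is an equivalence for $k\geq1$. By
Recollection~\ref{rec:HH}(2), the character sends $(H_k)_{hS^1}$ to the circles
with $k$ marks. It is moreover a map over $BS^1$. This follows from naturality
along the map from $\NN$ to the trivial monoid, which erases marks, and from the
last part of Recollection~\ref{rec:HH}(2). This settles the case $k=0$.

For $k\geq1$, taking fibers over $BS^1$ gives an equivariant map
$g\colon H_k\to S^1/C_k$. The endomorphism $t\mapsto t^k$ of $\NN$ induces an
equivariant map $H_1\to H_k$ of degree $k$. So an orbit map $S^1\to H_k$ has
degree divisible by $k$. Its composite with $g$ is an orbit map of $S^1/C_k$, of
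degree $\pm k$. Thus $g$ has degree $\pm1$, and the claim of Step 1 follows.

\emph{Step 4: general modules.}
Take $\V=C$. The objects $c\otimes x^{\otimes m}\otimes(x^\vee)^{\otimes n}$ with
$c\in C^\omega$ are compact dualizable generators of $F(A)$, so $F(A)$ is a rigid
$C$-algebra. By \cite[Theorem 4.8.4.1]{HA} and Lemma~\ref{lm:basic}(1), a map in
$\Mod_{C,\omega}$ from $\RMod_A(C)$ to a rigid $C$-algebra is a dualizable object
with an action of $A$. So $F(A)$ is the free rigid algebra on $\RMod_A(C)$.

A general $E$ is the filtered colimit of its submodules generated by one compact
object $e$. Such a submodule is $\RMod_A(C)$ with $A=\hom(e,e)$
\cite[Proposition 4.8.5.8]{HA}. Therefore $\Fr(E)$ exists, as the colimit of the
$F(A)$, and it has the stated generators. Both sides of $\theta$ commute with
this filtered colimit. By cofinality we may restrict to those $e$ of which the
given object $x$ is a retract. At each such stage $\theta$ is a retract of
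$\theta_A$, hence an equivalence.
\end{proof}

For a map $E\to E'$, let $\Fr(E)\otimes_{\OO_E}\OO_{E'}$ denote the pushout of
rigid $C$-algebras $\Fr(E)\otimes_{\Mod_{\OO_E}(C)}\Mod_{\OO_{E'}}(C)$.

\begin{cor}\label{cor:ff}
If $E\to E'$ is an embedding, then
$\Fr(E)\otimes_{\OO_E}\OO_{E'}\to\Fr(E')$ is fully faithful.
\end{cor}
\begin{proof}
Call this functor $\phi$. If $z$ is the image of one of the generators of
$\Fr(E)$, the map $\hom(\one,z)\to\hom(\one,\phi z)$ is
\[\hom_{\Fr(E)}(x^{\otimes n},x^{\otimes m})\otimes_{\OO_E}\OO_{E'}
\to\hom_{\Fr(E')}(x^{\otimes n},x^{\otimes m}),\]
which is an equivalence by Theorem~\ref{thm:free}. In a rigid $C$-algebra,
$\hom(\one,-)$ is $C$-linear and preserves colimits, so the same holds for all
$z$. Now apply this to $w^\vee\otimes z$ with $w$ and $z$ compact.
\end{proof}

\section{Recognizing motives}\label{sec:recog}
\begin{defn}
Let $N\in\Mod_{C,\omega}$ and $X\in\Mot_C$. A map $p\colon M_C(N)\to X$
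\emph{lifts against} $E\to E'$ if the following map is surjective on $\pi_0$:
\[\Map(E',N)\to\Map(E,N)\times_{\Map(M_C(E),X)}\Map(M_C(E'),X).\]
\end{defn}

In this section we prove:

\begin{thm}\label{thm:recog}
There is a set $\J_C$ of embeddings in $\Mod_{C,\omega}$ such that every map
$p\colon M_C(N)\to X$ which lifts against $\J_C$ is an equivalence.
\end{thm}

We will compare $N$ and $X$ as presheaves of anima. Choose $\kappa$ such that
$\Mod_{C,\omega}$ is $\kappa$-compactly generated, and let $\A$ be its category
of $\kappa$-compact objects. Let $y\colon\Mod_{C,\omega}\to\Psh(\A)$ be the
restricted Yoneda embedding. The functor $M_C$ induces an adjunction
\[M_!\colon\Psh(\A)\rightleftarrows\Mot_C\colon M^*,\qquad
M^*X=\Map(M_C(-),X).\]
We have $M_!y\simeq M_C$, as both functors preserve $\kappa$-filtered colimits.
We first show that $M^*$ loses no information, using the following model for
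desuspension.

\begin{lm}\label{lm:desusp}
There are maps $S\to\Gamma\to T$ in $\Catperf$ such that $\Gamma\to T$ is an
embedding with cofiber $\Sp^\omega$, and every localizing invariant inverts
$S\to T$.
\end{lm}
\begin{proof}
Put $Q=\Sph\oplus\Sigma\Sph$. Let $T$ be the category of perfect modules over the
spectral category with objects $x_0,x_1,\dots$ in which $\map(x_i,x_j)$ is
$\End(Q)$ for $i<j$, is $\Sph$ for $i=j$, and is $0$ for $i>j$. There is an
evident exact functor $q\colon T\to\Sp^\omega$ with $q(x_j)=Q$. Let $T_j$ be the
thick subcategory generated by the $x_i$ with $i<j$. Checking on generators,
\begin{equation}\label{eq:T}
q\colon\map(z,x_j)\xrightarrow{\ \simeq\ }\map(qz,Q)\qquad\text{for }z\in T_j.
\end{equation}

Let $\Gamma=\ker q$. Let $x_\infty\in\Ind(T)$ be the colimit of the maps
$x_{j-1}\to x_j$ lifting $\id_Q$. By \eqref{eq:T},
$\map(z,x_\infty)\simeq\map(qz,Q)$ for all $z\in T$. So $x_\infty$ is right
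orthogonal to $\Gamma$, while the cofiber of $x_j\to x_\infty$ lies in
$\Ind(\Gamma)$. Hence $\map_{T/\Gamma}(z,x_j)\simeq\map(qz,Q)$, and
$T/\Gamma\to\Sp^\omega$ is fully faithful. It is an equivalence because $\Sph$ is
a retract of $Q$.

The idempotent $0\oplus\id$ of $Q$ has cofiber $Q$. Lift it to a map $x_0\to x_1$
with cofiber $z$, and use \eqref{eq:T} to lift $qz\simeq Q$ to a map $z\to x_2$.
Then
\[\gamma_0=\cofib(z\to x_2),\qquad
\gamma_j=\cofib(x_{j-1}\to x_j)\quad(j\geq1)\]
lie in $\Gamma$. They define a map to $\Gamma$ from the coproduct
$S=\bigoplus_{j\geq0}\Sp^\omega$.

Let $H$ be a localizing invariant. As $\map(x_j,-)$ vanishes on $T_j$, the object
$x_j$ defines an equivalence $\Sp^\omega\simeq T_{j+1}/T_j$. So the $x_j$ induce
an equivalence $\bigoplus_jH(\Sp^\omega)\simeq H(T)$. By additivity,
$H(S)\to H(T)$ is given by the integer matrix with columns $[x_2]-[x_1]+[x_0]$ and
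$[x_j]-[x_{j-1}]$, $j\geq1$. These form a basis of $\bigoplus_j\mathbb{Z}[x_j]$:
the first has coefficient sum $1$, and the others form a basis of the elements of
sum $0$.
\end{proof}

\begin{prop}\label{prop:dense}
The counit $M_!M^*X\to X$ is an equivalence for all $X\in\Mot_C$.
\end{prop}
\begin{proof}
Let $L\colon\Psh(\A)\to\LL$ be the Bousfield localization at all maps inverted by
$M_!$ \cite[Propositions 5.5.4.15 and 5.5.4.16]{HTT}. Then $M_!\simeq\Phi L$ with
$\Phi\colon\LL\to\Mot_C$ conservative and colimit-preserving. We must show that
$\Phi$ is an equivalence.

Put $U=Ly$, so that $\Phi U\simeq M_C$. Since $\Phi$ reflects colimits, the
terminal object $U(0)$ is initial, $U$ preserves filtered colimits, and $U$
preserves cofibers of embeddings. For $E\in\A$, let
\[G(E)=\cofib\bigl(U(S\otimes E)\to U(\Gamma\otimes E)\bigr).\]
By Lemma~\ref{lm:desusp}, the map $U(S\otimes E)\to U(T\otimes E)$ is an
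equivalence, and $U(\Gamma\otimes E)\to U(T\otimes E)$ has cofiber $U(E)$. We get
a natural cofiber sequence $G(E)\to0\to U(E)$. So the colimit extension
$G_!\colon\Psh(\A)\to\LL$ satisfies $\Sigma G_!\simeq L$.

Suspension is conservative on $\LL$, as one sees by applying $\Phi$. Hence $G_!$
descends to a colimit-preserving endofunctor $\overline{G}$ of $\LL$, and
$\overline{G}\Sigma\simeq\Sigma\overline{G}\simeq\id$. Thus $\LL$ is stable and
$U$ is a localizing invariant. Write $U\simeq\Psi M_C$ with
$\Psi\colon\Mot_C\to\LL$ colimit-preserving. Then $\Phi\Psi M_C\simeq M_C$ and
$\Psi\Phi Ly\simeq Ly$. By the universal properties of $\Mot_C$ and of $\LL$, the
functor $\Psi$ is inverse to $\Phi$.
\end{proof}

Next we resolve the unit. Call $\pi\colon I\to\Sp^\omega$ in $\Catperf$ a
\emph{contraction} if it has a section $\sigma$ with $[\sigma\pi]=[\id]$ in
$K_0(\Fun^{\mathrm{ex}}(I,I))$. Write $N\mapsto N^I$ for the right adjoint of
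$I\otimes-$ on $\Mod_{C,\omega}$. For a contraction, the induced maps
\begin{equation}\label{eq:contr}
M_C(I\otimes E)\to M_C(E)\qquad\text{and}\qquad M_C(N)\to M_C(N^I)
\end{equation}
are equivalences, with inverses induced by $\sigma$. For the first, this is
additivity for $M_C(-\otimes E)$. For the second, it is additivity for
$M_C(-\otimes N^I)$, because endofunctors of $I$ act on $N^I$ through a map
$\Fun^{\mathrm{ex}}(I,I)\otimes N^I\to N^I$.

\begin{lm}\label{lm:resolution}
There is a semicosimplicial object $I^\bullet$ of $\Catperf_{/\Sp^\omega}$ such
that each $I^n\to\Sp^\omega$ is a contraction and each latching map
$\partial I^n=\colim_{\Delta^k\to\partial\Delta^n}I^k\to I^n$ is an embedding.
\end{lm}
\begin{proof}
By induction on $n$, it suffices to factor any $f\colon J\to\Sp^\omega$ as an
embedding followed by a contraction. Extend $f$ to $\Ind(J)\to\Sp$. Let $I$ be
the category of triples $(a,b,fa\to b)$ with $a\in\Ind(J)^{\aleph_1}$ and
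$b\in\Sp^\omega$. The functor $J\to I$, $a\mapsto(a,fa,\id)$, is fully faithful.
Let $\pi$ be the projection to $b$, and let $\sigma(b)=(0,b,0)$. The cofiber of
$\sigma\pi\to\id$ is the functor $\rho$ sending a triple to $(a,0,0)$. The functor
$\rho'$ sending it to $(\bigoplus_\NN a,0,0)$ satisfies
$\rho\oplus\rho'\simeq\rho'$, so $[\rho]=0$.
\end{proof}

The last ingredient is a standard fact about hypercoverings.

\begin{lm}\label{lm:hyper}
Let $Y_\bullet$ be a semisimplicial anima whose matching maps
$Y_n\to Y(\partial\Delta^n)$, $n\geq0$, are surjective on $\pi_0$. Then
$|Y_\bullet|$ is contractible.
\end{lm}
\begin{proof}
Model $Y_\bullet$ by a Reedy fibrant diagram of simplicial sets. The matching
maps are $\pi_0$-surjective Kan fibrations, so they are surjective on
$r$-simplices for each $r$. Thus all boundaries can be filled in the
semisimplicial set $Y_{\bullet,r}$. Its identity then extends over its cone, so
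it is contractible. Now take the realization in $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recog}]
Let $\J_C$ consist of the embeddings $\partial I^n\otimes E\to I^n\otimes E$ with
$n\geq0$ and $E\in\A$. The map $p$ and the maps $I^n\to\Sp^\omega$ give a
commutative square in $\Psh(\A)$:
\[\begin{array}{ccc}
yN&\longrightarrow&|\Map(I^\bullet\otimes-,N)|\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
M^*X&\longrightarrow&|\Map(M_C(I^\bullet\otimes-),X)|.
\end{array}\]
The upper right corner is $|y(N^{I^\bullet})|$. By \eqref{eq:contr}, the top map
is inverted by $M_!$ and the bottom map is an equivalence.

We claim that the right map is an equivalence. Fix $E\in\A$, and put
$Y_\bullet=\Map(I^\bullet\otimes E,N)$ and
$Z_\bullet=\Map(M_C(I^\bullet\otimes E),X)$. Their matching objects are
\[Y(\partial\Delta^n)\simeq\Map(\partial I^n\otimes E,N),\qquad
Z(\partial\Delta^n)\simeq\Map(M_C(\partial I^n\otimes E),X).\]
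The second identification follows by induction on $n$ from
Recollection~\ref{rec:loc}(2), because $\partial I^n$ is built from $0$ by
pushouts along the embeddings $\partial I^k\to I^k$, $k<n$. The hypothesis on $p$
therefore says that
\[Y_n\to Y(\partial\Delta^n)\times_{Z(\partial\Delta^n)}Z_n\]
is surjective on $\pi_0$. As $Z_\bullet$ is constant, Lemma~\ref{lm:hyper}
applies to the fiber of $Y_\bullet$ over each point of $Z_0$. This proves the
claim.

So $M_!$ inverts the left map. By Proposition~\ref{prop:dense}, the resulting
equivalence is $p$.
\end{proof}

\section{$K$-theory and Dimensions}\label{sec:main}
\begin{thm}\label{thm:main}
Every locally rigid $2$-ring $C$ has a rigid extension $D$ such that
$p_D\colon M_C(D)\to X_C$ is an equivalence, and both maps
\[K(D^\dbl)\to K_C(D)\to\End(\one_D)^{BS^1}\]
are equivalences.
\end{thm}

We first record the chromatic consequence.

\begin{cor}[Noshift]\label{cor:noshift}
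Every rigid $\Sp_{T(n)}$-algebra $C$ has a rigid extension $D$ with
$L_{T(n+1)}K(D^\dbl)=L_{T(n+1)}K_C(D)=0$.
\end{cor}
\begin{proof}
The spectrum $\End(\one_D)^{BS^1}$ is a limit of $T(n)$-local spectra. So it is
$L_n^f$-local, and hence $T(n+1)$-acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\J$ be the union of $\J_C$ and $\{i\otimes C: i\in\J_\Sp\}$. For $E\to E'$
in $\J$, the map
\begin{equation}\label{eq:cell}
\Fr(E)\otimes_{\OO_E}\OO_{E'}\to\Fr(E')
\end{equation}
is fully faithful by Corollary~\ref{cor:ff}. Apply the small object argument
\cite[Proposition 1.4.7]{DAGX} in $\CAlg(\Mod_{C,\omega})$. It gives a
transfinite composite $C\to D$ of pushouts of the maps \eqref{eq:cell}, such that
$\Map(-,D)$ sends each of them to a $\pi_0$-surjection. By Lemma~\ref{lm:basic},
$D$ is a rigid extension of $C$.

Algebra maps $\Fr(E)\to D$ are maps $f\colon E\to D$ in $\Mod_{C,\omega}$.
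Algebra maps $\Mod_{\OO_E}(C)\to D$ are maps $\HH(E/C)_{hS^1}\to\one_C$, that is,
maps $M_C(E)\to X_C$. By naturality of characters, restriction from the former to
the latter is $f\mapsto\chi_f=p_D\circ M_C(f)$. So $\Map(-,D)$ sends
\eqref{eq:cell} to
\[\Map(E',D)\to\Map(E,D)\times_{\Map(M_C(E),X_C)}\Map(M_C(E'),X_C).\]
In other words, $p_D$ lifts against $\J$. By Theorem~\ref{thm:recog}, $p_D$ is an
equivalence, and therefore so is $K_C(D)\to\End(\one_D)^{BS^1}$.

Let $\beta^R$ be the right adjoint of $\beta$, and let
$p'\colon M_\Sp(D^\dbl)\to\beta^RX_C$ be the mate of $p_D\circ M_C(\epsilon)$. By
adjunction and Lemma~\ref{lm:basic}(1), $p'$ lifts against $i$ exactly when $p_D$
lifts against $i\otimes C$. So $p'$ is an equivalence, by
Theorem~\ref{thm:recog} over $\Sp$. Applying $\map(M_\Sp(\Sp^\omega),-)$ to $p'$
gives the composite $\Dim\colon K(D^\dbl)\to\End(\one_D)^{BS^1}$. The map
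$K(D^\dbl)\to K_C(D)$ is then an equivalence by two-out-of-three.
\end{proof}

\section{Nullstellensatzian rigid categories}\label{sec:NS}
Following \cite{BSY}, a locally rigid $2$-ring $D$ is
\emph{$\kappa$-Nullstellensatzian} if it is nonzero and every nonzero
$\kappa$-compact rigid $D$-algebra admits a $D$-algebra map to $D$. Although we
have kept no track of sizes, the $K$-theoretic Nullstellensatz of \cite{Noshift}
follows formally. The possibility of such a deduction is mentioned there.

\begin{cor}
Let $\kappa$ be an uncountable regular cardinal, and let $D$ be
$\kappa$-Null\-stellen\-satzian with $\kappa$-compact unit. Then
$\Dim\colon K(D^\dbl)\to\End(\one_D)^{BS^1}$ is an equivalence.
\end{cor}
\begin{proof}
Write $\one_D$ as a $\kappa$-small filtered colimit of compact objects $c_j$.
Every $c\in D^\omega$ is a retract of some $c\otimes c_j$. So by
Lemma~\ref{lm:basic}(1), an object $x$ of a rigid $D$-algebra is dualizable if
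and only if it is $\kappa$-compact and every $c_j\otimes x$ is compact. There are
fewer than $\kappa$ indices $j$, so $(-)^\dbl$ preserves $\kappa$-filtered
colimits of rigid $D$-algebras. This functor to $\Catperf$ is also a conservative
right adjoint, so the category of rigid $D$-algebras is $\kappa$-compactly
generated. As $BS^1$ is a countable complex, the fiber $\mathcal{F}$ of $\Dim$
preserves $\kappa$-filtered colimits too.

By Theorem~\ref{thm:main} there is a rigid extension $D'$ of $D$ with
$\mathcal{F}(D')=0$. Write it as a $\kappa$-filtered colimit of $\kappa$-compact
rigid $D$-algebras $D_i$. These are nonzero because $D'$ is, so each map
$D\to D_i$ has a retraction. Hence $\pi_*\mathcal{F}(D)$ injects into
$\colim_i\pi_*\mathcal{F}(D_i)=0$.
\end{proof}

\begin{thebibliography}{CMNN}
\bibitem[AR]{AR} C.~Ausoni and J.~Rognes, \emph{The chromatic red-shift in
algebraic $K$-theory}, Enseign. Math. 54 (2008).
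\bibitem[BS]{BS} S.~Barkan and J.~Steinebrunner, work on the generalized
$1$-dimensional cobordism hypothesis, as reported in \cite{Noshift,Free}.
\bibitem[BR]{BR} Yu.~Berest and A.~Ramadoss, \emph{Stable representation homology
and Koszul duality}, J. Reine Angew. Math. 715 (2016).
\bibitem[BGT]{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal
characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).
\bibitem[BSY]{BSY} R.~Burklund, T.~Schlank and A.~Yuan, \emph{The chromatic
Nullstellensatz}, arXiv:2207.09929.
\bibitem[CCRY]{CCRY} S.~Carmeli, B.~Cnossen, M.~Ramzi and L.~Yanovski,
\emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.
\bibitem[CMNN]{CMNN} D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, \emph{Descent
and vanishing in chromatic algebraic $K$-theory via group actions on ring
spectra}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).
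\bibitem[DK]{DK} W.~Dwyer and D.~Kan, \emph{Function complexes in homotopical
algebra}, Topology 19 (1980).
\bibitem[Efi24]{EfiK} A.~Efimov, \emph{$K$-theory and localizing invariants of
large categories}, arXiv:2405.12169.
\bibitem[Efi25]{EfiRig} A.~Efimov, \emph{Rigidity of the category of localizing
motives}, arXiv:2510.17010.
\bibitem[Har]{Harpaz} Y.~Harpaz, \emph{The cobordism hypothesis in dimension $1$},
arXiv:1210.0229.
\bibitem[HSS]{HSS} M.~Hoyois, S.~Scherotzke and N.~Sibilla, \emph{Higher traces,
noncommutative motives, and the categorified Chern character}, Adv. Math. 309
(2017).
\bibitem[LMMT]{LMMT} M.~Land, A.~Mathew, L.~Meier and G.~Tamme, \emph{Purity in
chromatically localized algebraic $K$-theory}, J. Amer. Math. Soc. 37 (2024).
\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Princeton University
Press, 2009.
\bibitem[Lur09]{TFT} J.~Lurie, \emph{On the classification of topological field
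theories}, Current Developments in Mathematics 2008.
\bibitem[Lur11]{DAGX} J.~Lurie, \emph{Derived Algebraic Geometry X: Formal moduli
problems}, 2011.
\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem[Pro]{Procesi} C.~Procesi, \emph{The invariant theory of $n\times n$
matrices}, Adv. Math. 19 (1976).
\bibitem[Ram26a]{Noshift} M.~Ramzi, \emph{Chromatic Noshift}, arXiv:2604.01863.
\bibitem[Ram26b]{Free} M.~Ramzi, \emph{Free rigid commutative algebras},
arXiv:2604.01854.
\bibitem[RSW]{RSW} M.~Ramzi, V.~Sosnilo and C.~Winges, \emph{Every motive is the
motive of a stable $\infty$-category}, arXiv:2503.11338.
\bibitem[TV]{TV} B.~To\"en and G.~Vezzosi, \emph{Caract\`eres de Chern, traces
\'equivariantes et g\'eom\'etrie alg\'ebrique d\'eriv\'ee}, Selecta Math. 21
(2015).
\bibitem[Yua]{Yuan} A.~Yuan, \emph{Examples of chromatic redshift in algebraic
$K$-theory}, arXiv:2111.10837.
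\end{thebibliography}
\end{document}
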